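\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remk}[lem]{Remark}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\jz}{$(\vee,0)$}
\newcommand{\jzu}{$(\vee,0,1)$}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\MIND}{\mathbf{MInd}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{From diagrams to functors\\ for congruence and partition representations}
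\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Foreword}

A representation theorem says that every object of some category lies in the range of a certain functor. The present work asks when the representing object can be chosen functorially. We consider four classical theorems. For each of them the question was left open by Gillibert and Wehrung~\cite{GW}.

\begin{description}
\item[Context 1.] Every \jzu-semilattice is the semilattice of compact congruences of a groupoid (Lampe).
\item[Context 2.] Every \jz-semilattice is the semilattice of compact congruences of an algebra (Gr\"atzer and Schmidt).
\item[Context 3.] Every finite lattice embeds into a finite partition lattice (Pudl\'ak and T\r{u}ma).
\item[Context 4.] Every conical commutative monoid is the nonstable K-theory of a ring (Bergman, Dicks, Ara, Goodearl).
\end{description}

The answers turn out to be the following.

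\begin{description}
\item[Context 1.] Lampe's Theorem is functorial on embeddings. Furthermore, we determine exactly the diagram shapes to which it extends: \emph{all diagrams of \jzu-semilattices indexed by a small category~$\cI$ can be lifted by groupoids if and only if every arrow of~$\cI$ is monic} (Theorem~\ref{T:Main}).
\item[Context 2.] The Gr\"atzer-Schmidt Theorem extends, in ZFC, to diagrams indexed by arbitrary posets (Theorem~\ref{T:Posets}). Nevertheless, it is \emph{not} functorial, even on embeddings of finite semilattices (Theorem~\ref{T:NoGS}).
\item[Context 3.] The Pudl\'ak-T\r{u}ma Theorem is functorial on embeddings (Theorem~\ref{T:PT}).
\item[Context 4.] The realization of conical monoids is functorial on all homomorphisms (Theorem~\ref{T:V}).
\end{description}

We also prove that a poset with a lifter, in the sense of~\cite{GW}, is well-founded (Theorem~\ref{T:Lifter}).

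\section{Background}

\subsection{Introduction}

Lampe's representation theorem~\cite{La82} was extended to a single arrow in Lampe~\cite{La05}, then to diagrams indexed by finite posets in Gillibert \cite[Corollary~7.10]{Gi09}. Gillibert and Wehrung reached arbitrary posets, both for that theorem and for the one of Gr\"atzer and Schmidt~\cite{GS}, under the assumption that there is a proper class of Erd\H{o}s cardinals \cite[Section~4-7]{GW}. Their method uses the theorem for objects as a black box, and it applies only to diagrams without parallel arrows.

Our constructions are direct, and they need no large cardinals. They answer the questions of \cite[Examples~1-1.3 and~1-1.4]{GW} and solve Problems~5, 7, and~8 of that work, Problem~7 in the negative. We do not settle the realization problem for von Neumann regular rings, which is also discussed there (cf.\ Section~\ref{S:Disc}).

Several ideas used below are classical. Semilattice-valued distances come from J\'onsson~\cite{Jo53}; a functorial result about them, for distributive semilattices and without finiteness, is in R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung \cite[Section~7]{RTW}. Attaching cells to a colored graph comes from Pudl\'ak~\cite{Pu76}. Describing a new element by its nearest old one goes back to~\cite{GS}, and coding many unary operations by parameters at distance~$1$ from each other follows Lampe~\cite{La82}. The negative result uses the term condition argument of Freese, Lampe, and Taylor~\cite{FLT}, with an automorphism in place of their count of operations. In Contexts~3 and~4 we use the theorems of~\cite{PT} and~\cite{Be74} without reproving them, and what we add is short.

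\subsection{Basic concepts}

A \emph{groupoid} is a nonempty set with a binary operation. We denote by $\Con A$ the congruence lattice of an algebra~$A$ and by $\Conc A$ the \jz-semilattice of its compact elements. For a homomorphism~$f$, the map $\Conc f$ sends the congruence generated by $(x,y)$ to the one generated by $(f(x),f(y))$. In particular,
\begin{equation}\label{Eq:Inj}
\text{if $\Conc f$ sends no nonzero element to zero, then $f$ is one-to-one.}
\end{equation}
A diagram~$\vec A$ \emph{lifts} a diagram~$\vec S$ if $\Conc\vec A$ and~$\vec S$ are naturally isomorphic.

We shall use Mal'cev's description of the congruence generated by a set~$R$ of pairs. It contains $(c,d)$ if and only if there is a chain $c=c_0,\dots,c_m=d$ in which every $\{c_k,c_{k+1}\}$ has the form $\{g(a),g(b)\}$, with $(a,b)\in R$ and~$g$ a unary polynomial.

For a \jz-semilattice~$S$, an \emph{$S$-valued distance} on a set~$X$ is a symmetric map $\delta\colon X\times X\to S$ such that $\delta(x,x)=0$ and $\delta(x,z)\leq\delta(x,y)\vee\delta(y,z)$ for all $x,y,z$. Distinct points may lie at distance zero. It is a \emph{V-distance} if whenever $\delta(x,y)\leq s_0\vee s_1$, there is a finite sequence from~$x$ to~$y$ in which each distance between consecutive points lies below either~$s_0$ or~$s_1$.

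\section{Lifting bounded semilattices by groupoids}\label{S:Lampe}

\textbf{Abstract.} We define a distance, by an explicit recursion, on an absolutely free groupoid. Whenever two pairs of elements ought to force a generator~$d$ to be congruent to a base point~$o$, six new generators translate those pairs onto a path from~$o$ to~$d$. The recursion involves no choices, so it is functorial.

\subsection{A distance on a free groupoid}

\begin{defn}
A \emph{weighted set} is a triple $(B,w,S)$, where~$S$ is a \jzu-semilattice and $w\colon B\to S$ is a surjective map. A \emph{morphism} from $(B,w,S)$ to $(B',w',S')$ is a pair $(f,\varphi)$, where $f\colon B\to B'$ is \emph{one-to-one}, $\varphi\colon S\to S'$ is a \jzu-homomorphism, and $w'\circ f=\varphi\circ w$.
\end{defn}

Observe that~$\varphi$ need not be one-to-one. We fix a weighted set $(B,w,S)$, and we construct sets $T_0\subseteq T_1\subseteq\cdots$, whose elements are either \emph{generators} or \emph{products}. Each generator~$c$ has a weight $w(c)\in S$. The rule
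\[
\gamma(c,c):=0\,,\qquad\gamma(c,c'):=w(c)\vee w(c')\quad\text{for }c\neq c'
\]
defines a distance on the generators. Together with~$T_n$ we construct maps
\[
r\colon T_n\to\{\text{generators in }T_n\}\,,\qquad
\rho\colon T_n\to S\,,\qquad\delta\colon T_n\times T_n\to S\,,
\]
each extending the one of the preceding stage, and satisfying the following conditions:
\begin{description}
\item[(A)] $\delta$ is a distance.
\item[(B)] $\delta(u,c)=\rho(u)\vee\gamma(r(u),c)$, for each $u\in T_n$ and each generator $c\in T_n$.
\item[(C)] If $r(u)$ is a parameter (see below), $\rho(u)\vee\rho(v)\neq1$, and $\delta(u,v)\neq1$, then $r(u)=r(v)$.
\end{description}
Hence $r(u)$ is a generator nearest to~$u$, and it lies at distance $\rho(u)$ from~$u$.

We set $T_0:=\{o\}\sqcup B$, with $w(o):=0$. All elements of~$T_0$ are generators, and there we set $r:=\mathrm{id}$, $\rho:=0$, $\delta:=\gamma$.

Suppose that stage~$n$ is completed. A \emph{cell over~$T_n$} is a tuple $\kappa=(a_1,b_1,a_2,b_2,d)$ of elements of~$T_n$ such that~$d$ is a generator distinct from~$o$ and
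\[
w(d)\leq\delta(a_1,b_1)\vee\delta(a_2,b_2)\,.
\]
With~$\kappa$ understood, we extend the notation to $1\leq j\leq6$ by $a_{j+2}:=a_j$ and $b_{j+2}:=b_j$, and we put
\[
e_j:=\delta(a_j,b_j)\,,\qquad e:=e_1\vee e_2\,,\qquad
e_{[j,k]}:=\bigvee\nolimits_{j\leq i\leq k}e_i\,.
\]
Any two consecutive~$e_j$ join to~$e$, and $w(d)\leq e$.

The set~$T_{n+1}$ is the disjoint union of~$T_0$, of the set of all formal products~$yx$ with $y,x\in T_n$, and of the set of all symbols $p_{\kappa,j}$, with~$\kappa$ a cell over~$T_n$ and $1\leq j\leq6$. The~$p_{\kappa,j}$ are generators of weight~$1$, called \emph{parameters}. By induction, $T_n\subseteq T_{n+1}$.

\medskip
\emph{The maps $r$ and $\rho$.}
For a generator~$u$, we set $r(u):=u$ and $\rho(u):=0$. For a product $u=yx$ such that $r(y)$ is not a parameter, we set $r(u):=o$ and $\rho(u):=1$. If $r(y)=p_{\kappa,j}$, we say that $u=yx$ \emph{lies on the sheet} $(\kappa,j)$, and we set
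\begin{gather*}
\alpha(u):=\rho(y)\vee\delta(x,a_j)\,,\qquad
\beta(u):=\rho(y)\vee\delta(x,b_j)\,,\\
\bigl(r(u),\rho(u)\bigr):=
\begin{cases}
\bigl(o,\ \alpha(u)\vee e_{[1,j-1]}\bigr)\,,&\text{if }j\leq3\,,\\
\bigl(d,\ \beta(u)\vee e_{[j+1,6]}\bigr)\,,&\text{if }j\geq4\,.
\end{cases}
\end{gather*}
The triangular inequality in~$T_n$ yields
\begin{equation}\label{Eq:ab}
\alpha(u)\vee e_j=\beta(u)\vee e_j=\alpha(u)\vee\beta(u)\,.
\end{equation}

\emph{The map $\delta$.}
For $u,v\in T_{n+1}$, we set
\[
\lambda_0(u,v):=\rho(u)\vee\gamma(r(u),r(v))\vee\rho(v)\,.
\]
If $u$ and~$v$ lie on sheets $(\kappa,j)$ and $(\kappa,k)$ of the same cell, with $j<k$, we also set
\[
\lambda_1(u,v)=\lambda_1(v,u):=\beta(u)\vee e_{[j+1,k-1]}\vee\alpha(v)\,,
\]
and we call $u$ and~$v$ \emph{neighbors} in case $k-j\leq2$. We define $\lambda(u,v)$ as $\lambda_1(u,v)$ for neighbors, and as $\lambda_0(u,v)$ for all other pairs. Further, we set
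\[
\mu(yx,y'x'):=\delta(y,y')\vee\delta(x,x')\,,
\]
and $\mu(u,v):=1$ if either~$u$ or~$v$ is a generator.

\begin{lem}\label{L:Compare}
The following statements hold, for all $u,v\in T_{n+1}$:
\begin{description}
\item[\textup{(i)}] If $u$ and $v$ lie on distinct sheets of one cell, then $\lambda(u,v)$ lies below both $\lambda_0(u,v)$ and $\lambda_1(u,v)$.
\item[\textup{(ii)}] If $u$ and $v$ lie on the same sheet, then $\mu(u,v)$ lies below each of $\alpha(u)\vee\alpha(v)$, $\beta(u)\vee\beta(v)$, and $\lambda(u,v)$.
\item[\textup{(iii)}] If they do not lie on the same sheet and $\mu(u,v)\neq1$, then $\lambda(u,v)=\rho(u)\vee\rho(v)=1$.
\end{description}
\end{lem}

\begin{proof}
(i). Let the sheets have indices $j<k$. By~\eqref{Eq:ab}, both~$\lambda_0$ and~$\lambda_1$ have join $\alpha(u)\vee\alpha(v)\vee e$ with~$e$. Thus if one of them lies above~$e$, then it lies above the other.

If $k-j\geq3$, then $\lambda_1\geq e$, and we are done. Now let $k-j\leq2$; we must prove that $\lambda_1\leq\lambda_0$. If $k\leq3$, then $\lambda_0=\alpha(u)\vee\alpha(v)\vee e_{[1,k-1]}\geq\lambda_1$, by~\eqref{Eq:ab}. The case $j\geq4$ is symmetric. In the remaining case either $j=3$ or $k=4$, whence
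\begin{equation}\label{Eq:Middle}
\rho(u)\vee\rho(v)\geq e\,,\qquad\text{for all neighbors with }j\leq3<k\,,
\end{equation}
and so $\lambda_0\geq e$.

(ii). Write $u=yx$ and $v=y'x'$. As $r(y)=r(y')$, it follows from (A) and~(B) in~$T_n$ that $\delta(y,y')\leq\rho(y)\vee\rho(y')$. The first two bounds follow, and $\lambda(u,v)=\rho(u)\vee\rho(v)$ lies above one of them.

(iii). Both elements are products, say $u=yx$ and $v=y'x'$, and $\delta(y,y')\neq1$. If one of them lies on no sheet, then its $\rho$-value is~$1$, and we are done. Otherwise $r(y)$ and $r(y')$ are distinct parameters, so (C) in~$T_n$ gives $\rho(y)\vee\rho(y')=1$. This element lies below both $\lambda(u,v)$ and $\rho(u)\vee\rho(v)$.
\end{proof}

By (ii) and~(iii), $\lambda(u,v)$ and $\mu(u,v)$ are always comparable, so we may define
\[
\delta(u,v):=\min\{\lambda(u,v),\mu(u,v)\}\,.
\]
On~$T_0$ this gives~$\gamma$. On~$T_n$, for $n>0$, all our formulas repeat those of the preceding stage. Hence the new maps extend the old ones. Condition~(B) is immediate, because $\mu(u,c)=1$ and $\lambda(u,c)=\lambda_0(u,c)$.

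\begin{lem}
Condition \textup{(C)} holds in $T_{n+1}$.
\end{lem}

\begin{proof}
Assume the hypotheses of~(C) together with $r(u)\neq r(v)$. Then~$u$ and~$v$ are not on the same sheet, so $\mu(u,v)=1$ by Lemma~\ref{L:Compare}(iii), and so $\lambda(u,v)\neq1$. As $r(u)$ has weight~$1$, we get $\lambda_0(u,v)=1$. Therefore, $u$ and~$v$ are neighbors, with $\{r(u),r(v)\}=\{o,d\}$. It follows that~$d$ is a parameter, thus $e\geq w(d)=1$. Now~\eqref{Eq:Middle} yields $\rho(u)\vee\rho(v)=1$, a contradiction.
\end{proof}

\subsection{The triangular inequality}

The \emph{skeleton} of~$T_{n+1}$ is the following graph, with edges colored in~$S$. Its nodes are the generators in~$T_{n+1}$, together with \emph{inner nodes} $\kappa_1,\dots,\kappa_5$ for each cell~$\kappa$ over~$T_n$. We also write $\kappa_0:=o$ and $\kappa_6:=d$. There is an edge of color $w(c)$ from~$o$ to each other generator~$c$, and an edge of color~$e_j$ from $\kappa_{j-1}$ to~$\kappa_j$, for $1\leq j\leq6$.

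Fix $s\in S\setminus\{1\}$. An \emph{$s$-path} is a path without repeated nodes, possibly of length zero, whose colors all lie below~$s$. We assign \emph{anchors} to the elements of~$T_{n+1}$:
\begin{itemize}
\item a generator has itself as its only anchor;
\item an element~$u$ on the sheet $(\kappa,j)$ has the anchor $\kappa_{j-1}$ if $\alpha(u)\leq s$, and the anchor~$\kappa_j$ if $\beta(u)\leq s$;
\item the other elements have no anchor.
\end{itemize}
Let $u\approx_sv$ hold if some $s$-path joins an anchor of~$u$ to an anchor of~$v$. By~\eqref{Eq:ab}, two anchors of the same element are joined by an $s$-path. Hence~$\approx_s$ is transitive.

\begin{lem}\label{L:Key}
Let $u,v\in T_{n+1}$ and $s\neq1$. Then $\delta(u,v)\leq s$ if and only if either $\mu(u,v)\leq s$ or $u\approx_sv$.
\end{lem}

\begin{proof}
As $w(d)\leq e$, a passage through a whole cell may be replaced by the edge from~$o$ to~$d$. Hence two generators $c$, $c'$ are joined by an $s$-path if and only if $\gamma(c,c')\leq s$.

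\begin{claim}
An anchor of~$u$ is joined to some generator by an $s$-path if and only if $\rho(u)\leq s$. In that case it is joined to~$r(u)$.
\end{claim}

This is trivial unless~$u$ lies on a sheet $(\kappa,j)$. By symmetry we may assume that $j\leq3$. If $\rho(u)\leq s$, then $\kappa_{j-1}$ is an anchor, joined to~$o$ by an $s$-path. Conversely, follow an $s$-path from an anchor of~$u$ up to the first generator. If that generator is~$o$, then $\rho(u)\leq s$, by~\eqref{Eq:ab}. If it is~$d$, then the path uses the colors~$e_5$ and~$e_6$, so $e\leq s$, and again $\rho(u)\leq s$ by~\eqref{Eq:ab}. This proves the claim.

It follows that $\lambda_0(u,v)\leq s$ if and only if $u\approx_sv$ and the anchors concerned are joined to a generator by an $s$-path. Also, $\lambda_1(u,v)\leq s$ obviously implies $u\approx_sv$. This proves the direct implication.

Conversely, let $u\approx_sv$. If a witnessing path contains a generator, then $\lambda(u,v)\leq\lambda_0(u,v)\leq s$, by Lemma~\ref{L:Compare}(i). Otherwise it consists of inner nodes of one cell~$\kappa$, and~$u$ and~$v$ lie on sheets $(\kappa,j)$ and $(\kappa,k)$, say with $j\leq k$.

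If $j<k$, then the path runs from either $\kappa_{j-1}$ or~$\kappa_j$ to either $\kappa_{k-1}$ or~$\kappa_k$. By~\eqref{Eq:ab} we get $\lambda_1(u,v)\leq s$, and so $\lambda(u,v)\leq s$. If $j=k$, then either the two anchors coincide or $e_j\leq s$. In both cases~$u$ and~$v$ have a common anchor, so $\mu(u,v)\leq s$ by Lemma~\ref{L:Compare}(ii).
\end{proof}

\begin{lem}
Condition \textup{(A)} holds in $T_{n+1}$.
\end{lem}

\begin{proof}
Clearly $\delta$ is symmetric and vanishes on the diagonal. It remains to prove that the relation $\delta(u,v)\leq s$ is transitive, for each $s\neq1$. Both relations on the right hand side of Lemma~\ref{L:Key} are transitive. Hence it suffices to prove that if $\mu(u,v)\leq s$, then every anchor of~$u$ is an anchor of~$v$.

Write $u=yx$ and $v=y'x'$. Suppose, for example, that~$u$ lies on the sheet $(\kappa,j)$ with $\alpha(u)\leq s$, and put $p:=p_{\kappa,j}=r(y)$. By (A) and~(B) in~$T_n$,
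\[
\rho(y')\vee\gamma(r(y'),p)=\delta(y',p)\leq\delta(y',y)\vee\rho(y)\leq s\,.
\]
As $w(p)=1$ and $s\neq1$, it follows that $r(y')=p$ and $\rho(y')\leq s$. Furthermore, $\delta(x',a_j)\leq\delta(x',x)\vee\delta(x,a_j)\leq s$. Therefore, $v$ lies on the same sheet and $\alpha(v)\leq s$. The argument for~$\beta$ is the same.
\end{proof}

This completes the recursion. The set $T:=\bigcup_nT_n$ is a groupoid under the formal product, and~$\delta$ is a distance on~$T$.

\subsection{Congruences and functoriality}

As $\delta\leq\mu$, the relation
\[
\theta_I:=\{(u,v)\in T\times T\mid\delta(u,v)\in I\}
\]
is a congruence of~$T$, for each ideal~$I$ of~$S$. We set $\theta_0:=\theta_{\{0\}}$ and $A(B,w,S):=T/\theta_0$.

\begin{lem}\label{L:Con}
There is an isomorphism from $\Conc A(B,w,S)$ onto~$S$ that sends the congruence generated by $(u/\theta_0,v/\theta_0)$ to $\delta(u,v)$, for all $u,v\in T$.
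\end{lem}

\begin{proof}
As $\delta(o,b)=w(b)$ for $b\in B$, the map~$\delta$ is surjective. Hence $I\mapsto\theta_I$ is an order-embedding. It suffices to prove that every congruence $\theta\supseteq\theta_0$ of~$T$ has the form~$\theta_I$. Set $I:=\{\delta(u,v)\mid(u,v)\in\theta\}$.

For each cell~$\kappa$, writing~$p_j$ for~$p_{\kappa,j}$, the definition of~$\lambda$ gives
\begin{equation}\label{Eq:Ports}
o\equiv p_1a_1\,,\qquad p_jb_j\equiv p_{j+1}a_{j+1}\ \ (1\leq j\leq5)\,,\qquad
p_6b_6\equiv d\pmod{\theta_0}\,.
\end{equation}
Thus if~$\theta$ contains $(a_1,b_1)$ and $(a_2,b_2)$, then it contains $(o,d)$. Consequently, $(o,c)\in\theta$ for every generator~$c$ whose weight lies below the join of two elements of~$I$. As~$w$ is surjective, $I$ is an ideal. Trivially $\theta\subseteq\theta_I$.

Suppose first that $1\in I$. Then all generators are congruent to~$o$ modulo~$\theta$. By applying~\eqref{Eq:Ports} to a cell $(o,o,o,o,d)$ with $w(d)=0$, we get $o\equiv p_1o\equiv oo\pmod\theta$. Hence $\theta=T\times T=\theta_I$.

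Now suppose that $1\notin I$. We prove, by induction on~$n$, that~$\theta$ contains the restriction of~$\theta_I$ to~$T_n$. For $n=0$ this follows from the above. Let $u,v\in T_{n+1}$ with $s:=\delta(u,v)\in I$. If $\mu(u,v)\leq s$, then the induction hypothesis applies to the factors. Otherwise $u\approx_sv$, by Lemma~\ref{L:Key}.

Identify each inner node~$\kappa_j$ with the element~$p_jb_j$ of~$T$. By~\eqref{Eq:Ports}, $\kappa_{j-1}\equiv p_ja_j$ and $\kappa_j\equiv p_jb_j$ modulo~$\theta$, for $1\leq j\leq6$. If $e_j\leq s$, then $(a_j,b_j)\in\theta$ by the induction hypothesis. Hence every edge of color below~$s$ has $\theta$-congruent ends.

Finally, let $yx\in T_{n+1}$ lie on the sheet $(\kappa,j)$, with $\alpha(yx)\leq s$. Then $\delta(y,p_j)=\rho(y)\leq s$ and $\delta(x,a_j)\leq s$, so the induction hypothesis gives $yx\equiv p_ja_j\pmod\theta$. The same applies to~$\beta$. Thus every element is $\theta$-congruent to its anchors, and so $(u,v)\in\theta$.
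\end{proof}

\begin{lem}\label{L:Functor}
The assignment $(B,w,S)\mapsto A(B,w,S)$ extends to a functor from weighted sets to groupoids, and the isomorphism of Lemma~\textup{\ref{L:Con}} is natural.
\end{lem}

\begin{proof}
Let $(f,\varphi)\colon(B,w,S)\to(B',w',S')$. We extend~$f$ to~$T$ by the rules
\[
f(o):=o\,,\qquad f(yx):=f(y)f(x)\,,\qquad f(p_{\kappa,j}):=p_{f(\kappa),j}\,,
\]
where~$f$ acts on cells entrywise. We verify, by induction on~$n$, that this defines a one-to-one map $T_n\to T'_n$ such that
\[
r'\circ f=f\circ r\,,\qquad\rho'\circ f=\varphi\circ\rho\,,\qquad
\delta'(f(u),f(v))=\varphi(\delta(u,v))\,.
\]
This is clear for $n=0$. If it holds at stage~$n$, then~$f$ sends cells over~$T_n$ to cells over~$T'_n$, so it is defined and one-to-one on~$T_{n+1}$. The case distinctions in the definitions of $\gamma$, $r$, $\rho$, $\lambda$, $\mu$ involve only the kind of an element, the index of a sheet, and equalities between generators or between cells. They are therefore unaffected by~$f$. In each case the values in~$S$ are joins of weights, of values from stage~$n$, and of the constants $0$ and~$1$, and~$\varphi$ preserves these. Finally, $\varphi$ preserves the minimum of two comparable elements.

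Hence~$f$ induces a homomorphism between the quotients. The rules above respect composition and identities, and the last displayed equation is the required naturality.
\end{proof}

\begin{thm}\label{T:Main}
There is a functor~$\Gamma$, from \jzu-semilattices with \jzu-embeddings to groupoids with embeddings, such that $\Conc\circ\Gamma$ is isomorphic to the inclusion functor. Furthermore, the following are equivalent, for any small category~$\cI$:
\begin{description}
\item[\textup{(i)}] Every arrow of~$\cI$ is monic.
\item[\textup{(ii)}] Every $\cI$-indexed diagram of \jzu-semilattices and \jzu-homomorphisms can be lifted by a diagram of groupoids.
\item[\textup{(iii)}] Every such diagram can be lifted by a diagram of algebras of some similarity type.
\end{description}
\end{thm}

\begin{proof}
For the first statement, set $\Gamma(S):=A(S,\mathrm{id}_S,S)$ and use Lemma~\ref{L:Functor} together with~\eqref{Eq:Inj}.

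(i)$\Rightarrow$(ii). Let $(S_i,S_g)$ be an $\cI$-indexed diagram. For an object~$m$, denote by~$B_m$ the set of all pairs $(g,s)$ with $g\colon i\to m$ in~$\cI$ and $s\in S_i$, and put $w_m(g,s):=S_g(s)$. An arrow~$h$ with domain~$m$ acts by $(g,s)\mapsto(h\circ g,s)$. This map is one-to-one because~$h$ is monic. We obtain a diagram of weighted sets, to which we apply Lemma~\ref{L:Functor}.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $g,g'\colon j\to l$ and $h\colon l\to m$ satisfy $h\circ g=h\circ g'$. Let~$S_i$ be the semilattice of all finite sets of arrows $j\to i$, with a new unit added, and let~$\cI$ act by composition. Let $(A_i,A_g)$ lift this diagram. As~$S_h$ sends no nonzero element to zero, $A_h$ is one-to-one by~\eqref{Eq:Inj}. Hence $A_g=A_{g'}$, and so $S_g=S_{g'}$. Evaluating at $\{\mathrm{id}_j\}$ gives $g=g'$.
\end{proof}

\section{The Gr\"atzer-Schmidt Theorem: diagrams, but no functor}

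\textbf{Abstract.} We now drop the requirement that units be preserved. Diagrams indexed by posets can still be lifted, provided that the similarity type may grow. Functoriality fails.

\medskip
Following \cite[Section~4-1]{GW}, we denote by~$\MIND$ the category of all first-order structures. A morphism $A\to B$ requires the language of~$A$ to be contained in the one of~$B$, and it is a homomorphism from~$A$ to the corresponding reduct of~$B$.

\subsection{Diagrams indexed by posets}

The next result removes the large cardinal assumption from \cite[Corollary~4-7.3]{GW}. Restricting the polynomials of an algebra to a subset is a device familiar from P\'alfy and Pudl\'ak~\cite{PP}.

\begin{thm}\label{T:Posets}
Every diagram of \jz-semilattices and \jz-homomorphisms, indexed by an arbitrary poset~$P$, can be lifted by a diagram of unary algebras in~$\MIND$.
\end{thm}

\begin{proof}
Add a new unit to each semilattice~$S_p$ of the diagram. Lift the resulting diagram by groupoids~$A_p$, as in the proof of Theorem~\ref{T:Main}. Each~$A_p$ carries the induced distance~$\delta$, and the transition maps preserve the base point~$o$. The set
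\[
C_p:=\{x\in A_p\mid\delta(o,x)\in S_p\}
\]
is a class of a congruence of~$A_p$, and the transition maps send~$C_p$ into~$C_q$ for $p\leq q$.

The operation symbols of~$C_q$ are the pairs $(p,g)$, where $p\leq q$ and~$g$ is a unary polynomial expression with coefficients in~$A_p$ such that $g(o)\in C_p$. We interpret $(p,g)$ by transporting the coefficients to~$A_q$. The resulting map sends~$o$, and thus all of~$C_q$, into~$C_q$. This defines a diagram in~$\MIND$.

Let $R\subseteq C_q\times C_q$. A Mal'cev chain for~$R$, taken in~$A_q$ and starting in~$C_q$, stays in~$C_q$. Each of its polynomials sends some element of~$C_q$ into~$C_q$, so it induces one of the operations of~$C_q$. Hence the congruence of~$C_q$ generated by~$R$ is the restriction of the congruence of~$A_q$ generated by~$R$. By Lemma~\ref{L:Con}, it consists of the pairs whose distance belongs to the ideal generated by the distances of the pairs in~$R$. As each element of~$S_q$ is a distance in~$C_q$, we get a natural isomorphism $\Conc C_q\cong S_q$.
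\end{proof}

\subsection{An unliftable diagram of finite semilattices}

As the structures in~$\MIND$ may have relations, we recall that a congruence of such a structure has two components. The first one is a congruence of the underlying algebra, which we call its \emph{equivalence part}. The second one is a family of relations, saturated under that equivalence and containing the given relations.

Compact congruences are finite joins of congruences generated either by a pair $(x,y)$ or by a relational fact $R(\vec x)$, and $\Conc f$ acts on both kinds of generators by applying~$f$ \cite[Section~4-3]{GW}. The equivalence part of a congruence generated by a relational fact is the identity.

\begin{thm}\label{T:NoGS}
There is no functor~$\Gamma$, from finite \jz-semilattices with \jz-embeddings to~$\MIND$, such that $\Conc\circ\Gamma$ is isomorphic to the inclusion functor.
\end{thm}

\begin{proof}
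Denote by~$L_n$ the lattice of subspaces of~$\FF_2^n$ and by~$\two$ the two-element chain. We use three embeddings:
\begin{itemize}
\item the unit-preserving embedding $\varepsilon\colon\two\to L_2$;
\item a nontrivial automorphism~$\sigma$ of~$L_2$, so $\sigma\circ\varepsilon=\varepsilon$;
\item the embedding $\iota\colon L_2\to L_4$, $X\mapsto X\oplus0$.
\end{itemize}
Set $W:=\FF_2^2\oplus0$, $U:=0\oplus\FF_2^2$, and let~$V$ be the diagonal. Then $U\cap W=V\cap W=0$ and $W\subseteq U+V$.

Suppose that~$\Gamma$ exists, and identify $\Con\Gamma(S)$ with~$S$ for each finite~$S$. Put $A:=\Gamma(L_2)$ and $C:=\Gamma(L_4)$.

Taking the equivalence part is a lattice homomorphism; it preserves joins because any congruence of the underlying algebra can be paired with the full relations. As~$L_2$ and~$L_4$ are simple lattices, this homomorphism is, for each of~$A$ and~$C$, either constant or one-to-one. If it were constant, then the universe would be a singleton and the congruence lattice would be distributive, which it is not. Hence we may identify the congruences of~$A$ and of~$C$ with their equivalence parts.

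The structure $\Gamma(\two)$ has two distinct elements. Otherwise its nonzero congruence would be generated by a relational fact, and so its image under~$\varepsilon$ would be zero. Denote by $a$, $b$ the images of two distinct elements under $\Gamma(\varepsilon)$. Then $(a,b)$ generates the largest congruence of~$A$, and the automorphism $\hat\sigma:=\Gamma(\sigma)$ fixes both~$a$ and~$b$.

\begin{claim}
Let~$t$ be a term in the language of~$A$, let $x,y\in A$, and let $\vec u$, $\vec v$ be tuples from~$A$. Then $t(x,\vec u)=t(x,\vec v)$ implies that $t(y,\vec u)=t(y,\vec v)$.
\end{claim}

By~\eqref{Eq:Inj} we may view~$A$ as a subset of~$C$, and this subset lies in one class of~$W$. Hence there is a sequence $x=z_0,\dots,z_m=y$ in~$C$ whose consecutive elements are congruent modulo either~$U$ or~$V$. Suppose that $t(z_k,\vec u)=t(z_k,\vec v)$. Then $t(z_{k+1},\vec u)$ and $t(z_{k+1},\vec v)$ are congruent modulo either~$U$ or~$V$. They are also congruent modulo~$W$, so they are equal. The claim follows by induction.

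Now suppose that~$\hat\sigma$ fixes $t(a,\vec u)$. This means that $t(a,\vec u)=t(a,\hat\sigma\vec u)$. By the claim, $t(b,\vec u)=t(b,\hat\sigma\vec u)$, that is, $\hat\sigma$ fixes $t(b,\vec u)$. The same holds with~$a$ and~$b$ exchanged. Every element of~$A$ is linked to~$a$ by a Mal'cev chain for $(a,b)$, so~$\hat\sigma$ is the identity. Hence~$\sigma$ is the identity, a contradiction.
\end{proof}

Observe that~$\iota$ is the only one of our three embeddings that does not preserve the unit.

\section{A functorial Pudl\'ak-T\r{u}ma Theorem}

\textbf{Abstract.} We glue together copies of arbitrarily chosen partition representations. The gluing is indexed by all embeddings into a given semilattice, which makes the choices harmless.

\begin{lem}\label{L:PT}
For each finite \jz-semilattice~$K$, there is a finite set~$Z_K$ with a surjective $K$-valued V-distance.
\end{lem}

\begin{proof}
By Pudl\'ak and T\r{u}ma~\cite{PT}, there is a lattice embedding $k\mapsto\theta_k$ from~$K$ into the lattice of all equivalence relations on a nonempty finite set. On each class of~$\theta_1$, define $\delta(x,y)$ as the least~$k$ such that $(x,y)\in\theta_k$. It exists because meets are preserved, and it is a V-distance because joins are preserved. If~$k'$ is the join of all values of~$\delta$ below~$k$, then $\theta_k\subseteq\theta_{k'}$, so $k=k'$.

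On a finite product of such classes, the join of the coordinate distances is again a V-distance (move one coordinate at a time). With enough factors it is surjective.
\end{proof}

In a graph with edges colored in a \jz-semilattice, the \emph{cost} of a walk is the join of its colors. We say that the graph is \emph{metric} if among the walks between any two vertices there is one of least cost. That cost is then a distance. Recoloring along a \jz-homomorphism~$\varphi$ preserves this property and composes the distance with~$\varphi$. We view a set with a distance as a complete graph, which is metric.

Let~$G$ and~$Z$ be metric graphs, and let $c,d\in G$ and $p,q\in Z$ satisfy $\delta(c,d)=\delta(p,q)$. To \emph{attach an ear} of type $(Z,p,q)$ at $(c,d)$ is to add to~$G$ three disjoint copies of~$Z$, together with four edges of color~$0$: from~$c$ to~$p_1$, from~$q_1$ to~$p_2$, from~$q_2$ to~$p_3$, and from~$q_3$ to~$d$. The subscripts indicate the copy.

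\begin{lem}\label{L:Ear}
The resulting graph is metric, and the distances within~$G$ are unchanged.
\end{lem}

\begin{proof}
We have four pieces arranged in a cycle. Each has two terminals, at the same distance $e:=\delta(c,d)$. For a vertex~$x$, the join of~$e$ with the distance from~$x$ to a terminal of its piece does not depend on that terminal; denote it by~$e_x$. It suffices to consider walks without repeated edges.

Suppose that~$x$ and~$y$ lie in the same piece. A walk from~$x$ to~$y$ that leaves the piece goes round the cycle. Its cost lies above $e_x\vee e_y$, thus above the distance from~$x$ to~$y$ within the piece.

Suppose that they lie in distinct pieces. In each of the two directions round the cycle there is a cheapest walk from~$x$ to~$y$, and its cost lies below $e_x\vee e_y$. In at least one direction that walk crosses a third piece, so its cost equals $e_x\vee e_y$. Hence the two costs are comparable.
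\end{proof}

\begin{thm}\label{T:PT}
One can assign functorially, to each finite \jz-semilattice~$S$, a finite set $\Gamma(S)$ with a surjective $S$-valued V-distance, and to each \jz-embedding $f\colon S\to S'$, a one-to-one map $\Gamma(f)\colon\Gamma(S)\to\Gamma(S')$, in such a way that
\begin{equation}\label{Eq:Nat}
\delta\bigl(\Gamma(f)(x),\Gamma(f)(y)\bigr)=f(\delta(x,y))\,,
\qquad\text{for all }x,y\in\Gamma(S)\,.
\end{equation}
\end{thm}

\begin{proof}
Pick a representative~$K$ in each isomorphism class of finite \jz-semilattices. For each of them, pick~$Z_K$ as in Lemma~\ref{L:PT}, together with points $p_k,q_k\in Z_K$ at distance~$k$, for each $k\in K$.

We construct functors~$G_n$, with finite metric graphs as values, such that each $G_n(f)$ is a graph embedding that transforms colors by~$f$ and satisfies~\eqref{Eq:Nat}. Let $G_0(S)$ be the star with one edge of color~$s$ for each $s\in S$.

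For $n>0$, we obtain $G_n(S)$ from $G_{n-1}(S)$ by attaching one ear for each triple $(i,x,y)$, where $i\colon K\to S$ is an embedding from a representative~$K$ with~$n$ elements and $x$, $y$ are vertices of $G_{n-1}(K)$. Setting $k:=\delta(x,y)$, that ear has type $(Z_K,p_k,q_k)$, recolored along~$i$, and it is attached at the images of~$x$ and~$y$ under $G_{n-1}(i)$. By Lemma~\ref{L:Ear}, $G_n(S)$ is metric.

The map $G_n(f)$ extends $G_{n-1}(f)$ and carries the ear $(i,x,y)$ identically onto the ear $(f\circ i,x,y)$. This is clearly functorial and one-to-one. In order to verify~\eqref{Eq:Nat}, consider a walk in $G_n(S')$ between two vertices of the range. Each visit to an ear outside the range can be replaced by a walk in $G_{n-1}(S')$, without increasing the cost. After this, each maximal subwalk within $G_{n-1}(S')$ joins two vertices of the range. By the induction hypothesis it can be replaced, again without increasing the cost, by the image of a walk in $G_{n-1}(S)$. We end up with the image of a walk in $G_n(S)$, which proves~\eqref{Eq:Nat}.

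No ear is attached after stage $m:=\card S$. We define $\Gamma(S)$ as the vertex set of $G_m(S)$, and~$\Gamma(f)$ as $G_n(f)$ for large~$n$. The distance is surjective already on $G_0(S)$.

In order to prove that it is a V-distance, it suffices to consider an edge $(x,y)$ with color below $s_0\vee s_1$, and to find a walk from~$x$ to~$y$ each of whose colors lies below either~$s_0$ or~$s_1$. This is trivial for edges of color~$0$. At stage~$m$, all the embeddings~$i$ are isomorphisms, so the copies of~$Z_K$ attached there carry $S$-valued V-distances. This takes care of their edges. Each remaining edge belongs to $G_{m-1}(S)$, so an ear is attached at $(x,y)$ at stage~$m$, and we find the required walk through that ear.
\end{proof}

\begin{remk}
Embeddings cannot be replaced by arbitrary homomorphisms in Theorem~\ref{T:PT}, even if $\Gamma(f)$ is no longer required to be one-to-one. Indeed, apply~\eqref{Eq:Nat} to the homomorphism $S\to\two$ that sends only~$0$ to~$0$. Then $\Gamma(S)$ has at most $\card\Gamma(\two)$ points at pairwise nonzero distances, which bounds $\card S$.
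\end{remk}

\section{A right inverse for nonstable K-theory}

For a ring~$R$, not necessarily unital, $\VV(R)$ denotes the commutative monoid of equivalence classes of idempotent matrices over~$R$. It is \emph{conical}, that is, $x+y=0$ implies that $x=y=0$. Every conical commutative monoid occurs in this way \cite{Be74,BD,AG}.

We use two results of Bergman \cite[Section~5]{Be74}. Let $P$, $Q$ be nonzero finitely generated projective modules over a unital algebra~$R$ over a field.
\begin{itemize}
\item Adjoining to~$R$ a universal idempotent endomorphism of~$P$ adjoins to $\VV(R)$ two generators, subject to the only relation that their sum is~$[P]$.
\item Adjoining to~$R$ a universal isomorphism $P\to Q$ imposes on $\VV(R)$ the only relation $[P]=[Q]$.
\end{itemize}

\begin{thm}\label{T:V}
Let~$\FF$ be a field. There is a functor~$\Gamma$, from conical commutative monoids with all monoid homomorphisms to $\FF$-algebras, such that $\VV\circ\Gamma$ is isomorphic to the identity.
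\end{thm}

\begin{proof}
Let $R(M)$ be the unital $\FF$-algebra with the following presentation. The generators are idempotents~$e_a$ for $a\in M$, with $e_0=0$, and, for each $(a,b)\in M\times M$, the entries of a $1\times2$ matrix $x=x_{a,b}$ and of a $2\times1$ matrix $y=y_{a,b}$. The relations are
\[
xy=e_{a+b}\,,\qquad yx=\diag(e_a,e_b)\,,\qquad xyx=x\,,\qquad yxy=y\,.
\]
We impose no orthogonality between the~$e_a$, so every monoid homomorphism acts on this presentation. Let $\Gamma(M)$ be the kernel of the augmentation $R(M)\to\FF$ that sends all generators to zero. This defines a functor.

We apply Bergman's results repeatedly, using the fact that~$\VV$ preserves directed colimits. As~$M$ is conical, all the modules concerned are nonzero, except for $a=b=0$, where nothing is adjoined. We obtain that $\VV(R(M))$ is the monoid generated by~$M$, an element~$u$, and elements~$a'$ for $a\in M\setminus\{0\}$, subject to the relations $a+a'=u$. Here $a=[e_a]$ and $u=[1]$.

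The augmentation gives degree~$0$ to the elements of~$M$ and degree~$1$ to~$u$ and to each~$a'$. Both sides of each relation $a+a'=u$ have degree~$1$, so the part of degree~$0$ is isomorphic to~$M$. An idempotent matrix has degree~$0$ if and only if its entries lie in $\Gamma(M)$. Two such matrices are equivalent over $R(M)$ if and only if they are equivalent over the ideal $\Gamma(M)$. Hence $a\mapsto[e_a]$ is a natural isomorphism from~$M$ onto $\VV(\Gamma(M))$.
\end{proof}

\section{Liftable posets are well-founded}

The Condensate Lifting Lemma of~\cite{GW} requires the indexing poset~$P$ to have a \emph{$\lambda$-lifter}, for an infinite cardinal~$\lambda$. We recall the part of \cite[Definition~3-2.1]{GW} that we need. There are a poset~$X$, an isotone map $\partial\colon X\to P$, and a set~$\bX$ of ideals~$\bx$ of~$X$ on each of which~$\partial$ attains a largest value~$\partial\bx$. Denoting by~$\bX^=$ the set of those~$\bx$ for which $\partial\bx$ is not maximal in~$P$, the following conditions hold:
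\begin{description}
\item[(i)] Each member of~$\bX^=$ contains fewer than $\cf(\lambda)$ members of~$\bX$.
\item[(ii)] For each map $F\colon\bX^=\to[X]^{<\lambda}$, there is an isotone section $\sigma\colon P\to\bX$ of~$\partial$ such that $F(\sigma(p))\cap\sigma(q)\subseteq\sigma(p)$ whenever $p<q$.
\end{description}
The next result is obtained in \cite[Section~3-6]{GW} under an assumption of cardinal arithmetic on~$\lambda$.

\begin{thm}\label{T:Lifter}
Every poset with a $\lambda$-lifter is well-founded.
\end{thm}

\begin{proof}
For each $\by\in\bX$, pick $t(\by)\in\by$ with $\partial t(\by)=\partial\by$. Well-order~$\bX^=$. For $\bx\in\bX^=$, denote by $m(\bx)$ the first member of~$\bX^=$ that contains~$\bx$. By~(i), the set
\[
F(\bx):=\{t(\by)\mid\by\in\bX,\ \by\subseteq m(\bx)\}
\]
has fewer than~$\lambda$ elements. Let~$\sigma$ be given by~(ii).

Suppose that $p_0>p_1>\cdots$ in~$P$, and put $\bx_n:=\sigma(p_n)$ for $n>0$. These sets decrease, so the sequence of all $m(\bx_n)$ is non-increasing in the well-ordering. Hence $m(\bx_n)=m(\bx_{n+1})$ for some~$n$. Then $t(\bx_n)\in F(\bx_{n+1})\cap\bx_n\subseteq\bx_{n+1}$, and so $p_n\leq p_{n+1}$, a contradiction.
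\end{proof}

\section{Discussion}\label{S:Disc}

Theorem~\ref{T:Main} has no complete counterpart yet for homomorphisms that need not preserve the unit. The shape of the diagram of Theorem~\ref{T:NoGS} has monic arrows only, but its arrow~$\varepsilon$ is not epic.

\begin{problem}
Let~$\cI$ be a small category in which every arrow is both monic and epic. Can every $\cI$-indexed diagram of \jz-semilattices be lifted in~$\MIND$?
\end{problem}

Repnitski\v{\i} and T\r{u}ma~\cite{RT} represent every algebraic lattice with countably many compact elements as an interval in the subgroup lattice of a locally finite group. Theorem~\ref{T:PT} does not provide the transitive group actions that an extension of their result would need.

\begin{problem}
Is every algebraic lattice an interval in the subgroup lattice of a locally finite group?
\end{problem}

Finally, the algebras of Theorem~\ref{T:V} are in general far from being von Neumann regular. Our methods give no information on whether every countable conical refinement monoid is $\VV(R)$ for a regular ring~$R$; see~\cite{ABCPV} for recent work on that problem.

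\end{document}
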